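\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\lexp}[2]{{}^{#2}\mkern-1mu #1}
\newcommand{\Span}[1]{\left\langle\, #1 \,\right\rangle}
\newcommand{\Set}[1]{\left\{ #1 \right\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\epsilon}{\varepsilon}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Perm}{Perm}

\newtheorem{dummy}{Dummy}
\numberwithin{dummy}{section}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
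\theoremstyle{remark}
\newtheorem{remark}[dummy]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[From endomorphisms to factorised groups]
      {From endomorphisms to factorised groups,\\
       subnormality, periodicity,\\
       and two problems of Sysak}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{20D40 20E15 20E22 20F19 20F50}

\keywords{endomorphisms, regular subgroups, products of groups, subnormal
  subgroups, locally soluble groups, wreath products, Kourovka Notebook}

\begin{abstract}
  By a theorem of Maier and Wielandt, a subgroup of a finite group $G = AB$
  which is subnormal in both $A$ and $B$ is subnormal in $G$. In the Kourovka
  Notebook, Sysak asked whether this holds for all groups (Problem 9.64), and
  whether a locally soluble product of two periodic subgroups is periodic
  (Problem 9.65).

  Childs, Koch, and Caranti and Stefanello produced regular subgroups of a
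  holomorph by twisting the regular representation with an endomorphism.

  We answer both questions in the negative; two of our constructions resemble
  twists of this kind. Every
  subgroup $H$ of every group $T$ is subnormal of defect at most two in both
  factors of some group $G = AB$ containing $T$, and there is a non-periodic,
  locally polycyclic product of two locally finite $p$-groups. We also show
  that the Maier--Wielandt theorem fails for locally finite $p$-groups, and
  that for finite $p$-groups the defects in the factors do not bound the
  defect in the product.
\end{abstract}

\maketitle

\section{Introduction}

A group $G$ is the product $AB$ of two subgroups precisely when $A$ is
transitive on the cosets of $B$. Methods for constructing regular, or just
transitive, subgroups are therefore also methods for constructing factorised
groups.

One such method comes from Hopf--Galois theory. Let $\psi$ be an endomorphism
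of a group $G$, and write $\lexp{g}{\psi}$ for the image of $g \in G$. Childs
considered in~\cite{Childs} the group of permutations
\begin{equation}
  \label{eq:Childs}
  N = \Set{ h \mapsto g \cdot h \cdot (\lexp{g}{\psi})^{-1} : g \in G },
\end{equation}
which is regular when $G$ is finite and $\psi$ is fixed point free. Here the
left regular representation is twisted by a homomorphism with values in its
centraliser. Koch~\cite{Koch} modified the construction so as to allow fixed
points, and Caranti and Stefanello~\cite{CS} determined its exact range of
validity in terms of the elements
\begin{equation*}
  [g, \psi] = g \cdot (\lexp{g}{\psi})^{-1}.
\end{equation*}

Our aim is to settle two problems on infinite
factorised groups. They were contributed by Sysak to the 1984 issue of the
Kourovka Notebook~\cite{Kourovka}, and to our knowledge both have remained
open.
\begin{description}
\item[Problem 9.64] Let $G = AB$, and let $H \le A \cap B$ be subnormal in
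  both $A$ and $B$. Is $H$ subnormal in $G$?
\item[Problem 9.65] Let $G = AB$ be locally soluble, with $A$ and $B$
  periodic. Is $G$ periodic?
\end{description}

For finite groups the first question has a positive answer, due to
Maier~\cite{Maier} when $H$ is soluble, and to Wielandt~\cite{Wielandt} in
general. Stonehewer~\cite{Stonehewer} extended this to several classes of
soluble-by-finite groups, and Casolo~\cite{Casolo} studied the defect of $H$
when $G$ is finite and soluble; see also~\cite[Chapter 7]{AFG}. The analogous
statement for ascendant subgroups holds under suitable solubility and rank
conditions, but not in general~\cite{FGS}.

Our first result shows that in an infinite group the hypothesis of
Problem~9.64 is compatible with any embedding of $H$ whatsoever.

\begin{theorem}
  \label{thm:universal}
  Let $T$ be a group, and let $H$ be a subgroup of $T$. There are a group $G$
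  containing $T$, a subgroup $A$ of $G$, and an automorphism $\psi$ of $G$
  such that, for $B = \lexp{A}{\psi}$, the following hold:
  \begin{enumerate}
  \item $G = AB$;
  \item $T$ is subnormal in $G$, and $A \cap T = B \cap T = H$;
  \item $H$ is subnormal of defect at most two in both $A$ and $B$.
  \end{enumerate}
  If $T$ is finite of order at least three, then $G$, $A$ and $B$ can be
  taken to be finitely presented.
\end{theorem}

If $H$ is not subnormal in $T$, then it is not subnormal in $G$. Thus
Problem~9.64 has a negative answer, even for finitely presented groups. The
bound two on the defects cannot be lowered in either factor
(Remark~\ref{rk:sharp}).

The groups we construct for Theorem~\ref{thm:universal} are not periodic. One
might still hope that the Maier--Wielandt theorem extends to locally finite
groups, or that for finite groups it comes with a bound on the defect. Our
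second result rules out both possibilities.

\begin{theorem}
  \label{thm:p}
  Let $p$ be a prime. Consider groups $G = AB$ with a subgroup
  $H \le A \cap B$ of order $p$ whose normal closures in $A$ and in $B$ are
  abelian, so that $H$ has defect at most two in each factor.
  \begin{enumerate}
  \item For every $d$, there is a finite $p$-group $G$ of this kind in which
    the defect of $H$ exceeds $d$.
  \item There is a countable, locally finite $p$-group $G$ of this kind in
    which $H$ is not subnormal.
  \end{enumerate}
\end{theorem}

A further example shows that it does not help to assume that $A$ and $B$ are
soluble. We do not know whether there is a counterexample in which $G$ itself
is soluble.

We then turn to Problem~9.65. A soluble product of two periodic subgroups is
periodic (see~\cite[Chapter 3]{AFG}). Without a solubility hypothesis this is
false, by an example of Suchkov~\cite{Suchkov}. Sushchanskii~\cite{Sush} used
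wreath products to obtain products of two locally finite groups which are not
locally finite, and Sysak found a periodic, locally soluble product of two
$p$-groups which is not a $p$-group (see~\cite{Sysak}). We prove the
following.

\begin{theorem}
  \label{thm:periodic}
  Let $p$ be a prime. There is a countable group $G = AB$ such that:
  \begin{enumerate}
  \item $A$ and $B$ are locally finite $p$-groups;
  \item every finitely generated subgroup of $G$ is an extension of a free
    abelian group of finite rank by a finite $p$-group, so that $G$ is
    locally polycyclic;
  \item $G$ contains an element of infinite order.
  \end{enumerate}
\end{theorem}

Two of our constructions resemble the twist above. In the proof of
Theorem~\ref{thm:universal} a group like~\eqref{eq:Childs} is transitive on a normal
subgroup, although $\psi$ fixes a whole direct factor of that subgroup. For
Theorem~\ref{thm:periodic} we repeatedly twist a coordinate subgroup of a
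wreath product by a homomorphism with values in its centraliser.
Theorem~\ref{thm:p} uses a regular subgroup of a different nature.

Notation, a factorisation criterion, and the results we quote are collected in
Section~\ref{sec:preliminaries}. Theorems~\ref{thm:universal}
and~\ref{thm:p} are proved in Section~\ref{sec:proofs}, and the related
examples are given in Section~\ref{sec:examples}.

In Section~\ref{sec:periodic} we prove an embedding theorem for groups
generated by two finite $p$-subgroups, and deduce
Theorem~\ref{thm:periodic} from it.

\section{Preliminaries}
\label{sec:preliminaries}

Maps are composed from right to left, and $[g, h] = g h g^{-1} h^{-1}$. We
write $\Perm(\Omega)$ for the group of all permutations of a set $\Omega$. The
\emph{holomorph} $\Hol(K)$ of a group $K$ is the subgroup of $\Perm(K)$
generated by $\Aut(K)$ and the left translations. It contains the right
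translations as well.

\begin{definition}
  Let $H \le G$. Set $H^{[0]} = G$, and let $H^{[i+1]}$ be the normal closure
  of $H$ in $H^{[i]}$. Then $H$ is \emph{subnormal} in $G$ if $H^{[d]} = H$
  for some $d$. The least such $d$ is the \emph{defect} of $H$ in $G$.
\end{definition}

The defect is also the least length of a chain from $H$ to $G$ in which each
term is normal in the next.

\begin{remark}
  \label{rk:sharp}
  Let $G = AB = BA$, and let $H$ be normal in $A$ and subnormal in $B$. Every
  conjugate of $H$ in $G$ is a conjugate under $B$. Hence $H^{[1]} \le B$, and
  $H$ is subnormal in $G$.
\end{remark}

The next result links~\eqref{eq:Childs} to factorisations. It is a form of
the familiar relation between surjective derivations and triply factorised
groups (see~\cite{Sysak}).

\begin{proposition}
  \label{prop:criterion}
  Let $G = K \rtimes P$, and let $\psi \in \End(G)$ satisfy $[x, \psi] \in K$
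  for all $x \in P$. Then
  \begin{equation*}
    N = \Set{ h \mapsto x \cdot h \cdot (\lexp{x}{\psi})^{-1} : x \in P }
  \end{equation*}
  is a subgroup of $\Hol(K)$, and the following are equivalent:
  \begin{enumerate}[label=(\alph*)]
  \item \label{item:transitive} $N$ is transitive on $K$;
  \item \label{item:onto} $K = \Set{ [x, \psi] : x \in P }$;
  \item \label{item:product} $G = P \cdot \lexp{P}{\psi}$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  We have $x h (\lexp{x}{\psi})^{-1} = (x h x^{-1}) [x, \psi]$. Therefore the
  given formula defines an action of $P$ on $K$ by elements of $\Hol(K)$. The
  orbit of $1$ consists of the elements $[x, \psi]$, so~\ref{item:transitive}
  and~\ref{item:onto} are equivalent.

  If~\ref{item:onto} holds, then $K \subseteq P \cdot \lexp{P}{\psi}$, and so
  $G = PK = P \cdot \lexp{P}{\psi}$. Conversely, assume~\ref{item:product},
  and write $k \in K$ as $k = x (\lexp{y}{\psi})^{-1} = x y^{-1} [y, \psi]$,
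  with $x, y \in P$. Then $x y^{-1} \in P \cap K = 1$, and $k = [y, \psi]$.
\end{proof}

Let $T$ be a group, and let a group $Q$ act on a set $\Omega$, not necessarily
faithfully. Then $Q$ acts on the group $T^{\Omega}$ of all functions
$\Omega \to T$ by
\begin{equation*}
  (\lexp{f}{x})(\omega) = f(x^{-1} \omega).
\end{equation*}
The functions of finite support form an invariant subgroup $T^{(\Omega)}$, and
we write $T \wr_{\Omega} Q = T^{(\Omega)} \rtimes Q$. For $t \in T$, the
function with value $t$ at $\omega$ and $1$ elsewhere is denoted by
$t_{\omega}$.

\begin{definition}
  Let $J$ be a finite set. The \emph{Houghton group} on $J \times \N$ consists
  of the permutations $x$ for which there are integers $m_{j}$ such that
  $x(j, n) = (j, n + m_{j})$, for all $j \in J$ and all sufficiently large
  $n$.
\end{definition}

Houghton introduced these groups in~\cite{Houghton} while studying derivations
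into permutation modules. The derivation in Lemma~\ref{lem:onto} below is a
non-abelian version of those.

We will use three results from the literature. The first two are needed only
for the statement on finite presentations in Theorem~\ref{thm:universal}.

\begin{theorem}[{Brown~\cite[Section 5]{Brown}}]
  \label{thm:Brown}
  If $|J| \ge 3$, then the Houghton group on $J \times \N$ is finitely
  presented.
\end{theorem}

\begin{theorem}[{Cornulier~\cite[Theorem 1.1]{Cornulier}}]
  \label{thm:Cornulier}
  Let $T$ and $Q$ be finitely presented. Suppose that $Q$ acts on $\Omega$
  with finitely generated stabilisers, and has finitely many orbits on
  $\Omega \times \Omega$. Then $T \wr_{\Omega} Q$ is finitely presented.
\end{theorem}

\begin{theorem}[{Jacobson~\cite{Jacobson}; see~\cite[Chapter 4]{SF}}]
  \label{thm:Jacobson}
  For every prime $p$ and every $m \ge 2$, the derivations of
  $\F_{p}[x_{1}, \dots, x_{m}] / (x_{1}^{p}, \dots, x_{m}^{p})$ form a simple
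  Lie algebra of dimension $m p^{m}$.
\end{theorem}

\section{Proofs of Theorems~\ref{thm:universal} and~\ref{thm:p}}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:universal}}

Let $\Omega = T \times \N$ and $K = T^{(\Omega)}$, and define
$v \in T^{\Omega}$ by
\begin{equation*}
  v(t, n) = t.
\end{equation*}
If $T$ is finite, let $P$ be the Houghton group on $\Omega$. If $T$ is
infinite, let $P$ be the group of all $x \in \Perm(\Omega)$ such that
$\lexp{v}{x}$ and $v$ differ at finitely many points. In both cases
$\lexp{v}{x} \cdot v^{-1} \in K$ for every $x \in P$. Set
\begin{equation*}
  G = T \wr_{\Omega} P = K \rtimes P.
\end{equation*}

\begin{lemma}
  \label{lem:onto}
  Conjugation by $v$ in $T^{\Omega} \rtimes P$ induces an automorphism $\psi$
  of $G$, and $K = \Set{ [x, \psi] : x \in P }$.
\end{lemma}

\begin{proof}
  The element $v$ normalises $K$, and for $x \in P$ we have
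  \begin{equation*}
    x \cdot (v x v^{-1})^{-1} = \lexp{v}{x} \cdot v^{-1} \in K.
  \end{equation*}
  Thus conjugation by $v$ maps each coset $Kx$ onto itself. It induces an
  automorphism $\psi$ of $G$, with $[x, \psi] = \lexp{v}{x} \cdot v^{-1}$.

  Let $k \in K$, and put $w = k v$. For each $t \in T$, the fibre $w^{-1}(t)$
  is the disjoint union of a finite set and a tail of the ray
  $\Set{t} \times \N$. List first the finite set, and then the tail in its
  natural order. This gives a bijection $\Set{t} \times \N \to w^{-1}(t)$
  which is eventually a translation. Together, these bijections form a
  permutation $x$ of $\Omega$ with $\lexp{v}{x} = w$. Hence $x \in P$ in both
  cases, and $[x, \psi] = w v^{-1} = k$.
\end{proof}

By Proposition~\ref{prop:criterion}, we have $G = P \cdot \lexp{P}{\psi}$. A
fortiori $G = AB$, where
\begin{equation*}
  A = H \wr_{\Omega} P = H^{(\Omega)} \rtimes P,
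  \qquad
  B = \lexp{A}{\psi}.
\end{equation*}

Choose $o \in \Omega$ with $v(o) = 1$, and identify $T$ with a subgroup of $G$
via $t \mapsto t_{o}$. Then
\begin{equation*}
  T \trianglelefteq K \trianglelefteq G,
  \qquad
  A \cap T = H,
  \qquad
  H \trianglelefteq H^{(\Omega)} \trianglelefteq A.
\end{equation*}
Since $v(o) = 1$, the automorphism $\psi$ fixes $T$ elementwise. Applying
$\psi$ to the last two relations, we obtain
\begin{equation*}
  B \cap T = H,
  \qquad
  H \trianglelefteq \lexp{(H^{(\Omega)})}{\psi} \trianglelefteq B.
\end{equation*}

Finally, let $T$ be finite of order at least three. Then $P$ is finitely
presented by Theorem~\ref{thm:Brown}. It contains all permutations of finite
support, so it has two orbits on $\Omega \times \Omega$. Deleting a point and
renumbering its ray shows that each point stabiliser is isomorphic to $P$. By
Theorem~\ref{thm:Cornulier}, the groups $G$ and $A \cong B$ are finitely
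presented. \qed

\subsection{Proof of Theorem~\ref{thm:p}}

We work with automorphisms of a truncated polynomial algebra over a ring with
nilpotent elements. The factorisation through translations and the
commutator formula~\eqref{eq:rules} are standard in the theory of group
schemes (see~\cite{Waterhouse, DG}), and we verify them directly.

Let $n$ be a positive integer or $\infty$. Let $R$ be the commutative
$\F_{p}$-algebra on $n$ generators $t_{1}, t_{2}, \dots$, with defining
relations $t_{i}^{2} = 0$, and let $\m$ be the ideal generated by the $t_{i}$.
An element $c \in R$ satisfies $c^{p} = 0$ if and only if $c \in \m$. By a
\emph{monomial} we mean a non-empty product of distinct $t_{i}$. Set
\begin{equation*}
  S_{0} = \F_{p}[x_{1}, x_{2}, x_{3}, x_{4}] /
          (x_{1}^{p}, x_{2}^{p}, x_{3}^{p}, x_{4}^{p}),
  \qquad
  S = R \otimes_{\F_{p}} S_{0}.
\end{equation*}
We extend linear maps of $S_{0}$ to $R$-linear maps of $S$.

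Let $\Gamma$ be the group of $R$-algebra automorphisms of $S$ which induce the
identity on $S / \m S = S_{0}$. If $n$ is finite, then $\m$ is nilpotent, and
$\Gamma$ is a subgroup of the finite $p$-group $1 + \m \End_{R}(S)$. If
$n = \infty$, then each element of $\Gamma$ involves finitely many $t_{i}$, so
$\Gamma$ is the union of an ascending sequence of finite $p$-groups.

Let $f = (x_{1} x_{2} x_{3})^{p-1}$, and let $h$ be the automorphism of
$S_{0}$ which fixes $x_{1}, x_{2}, x_{3}$ and maps $x_{4}$ to $x_{4} + f$. It
has order $p$, and normalises $\Gamma$. Set
\begin{equation*}
  H = \Span{h},
  \qquad
  G = \Gamma \rtimes H.
\end{equation*}
This is a finite $p$-group for finite $n$, and a countable, locally finite
$p$-group for $n = \infty$.

The $R$-algebra homomorphisms $S \to R$ are the evaluations
$\epsilon_{c} \colon x_{i} \mapsto c_{i}$, where $c = (c_{1}, \dots, c_{4})$
has entries in $\m$. The group $G$ acts on them on the right, by composition.
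For each such $c$, the translation $\nu(c) \colon x_{i} \mapsto x_{i} + c_{i}$
belongs to $\Gamma$, and $\epsilon_{0} \nu(c) = \epsilon_{c}$. So the
translations form a subgroup $N$ which acts regularly. Set
\begin{equation*}
  A = \Span{N, h},
  \qquad
  B = \Set{ g \in G : \epsilon_{0} g = \epsilon_{0} }.
\end{equation*}
Then $G = NB = AB$, and $H \le A \cap B$.

\begin{lemma}
  \label{lem:abelian}
  The normal closures of $H$ in $A$ and in $B$ are abelian.
\end{lemma}

\begin{proof}
  The normal closure in $A$ is generated by the elements
  $\nu(c) h \nu(c)^{-1}$. Each of them fixes $x_{1}, x_{2}, x_{3}$, and adds
  to $x_{4}$ a polynomial in $x_{1}, x_{2}, x_{3}$ over $R$. Hence they
  commute.

  Let $I = \ker(\epsilon_{0})$, and let $e = 3(p-1)$ be the degree of $f$. We
  have $S = R \oplus I$. The linear map $h - 1$ kills $R$, and maps $I^{j}$
  into $I^{j+e-1}$ for every $j \ge 1$. Since $B$ leaves $I$ invariant, the
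  same holds for every conjugate of $h$ under $B$. If $h', h''$ are two such
  conjugates, then
  \begin{equation*}
    (h' - 1)(h'' - 1) S \subseteq I^{2e-1} = 0,
  \end{equation*}
  because $2e - 1 > 4(p-1)$. Therefore $h' h'' = h' + h'' - 1 = h'' h'$.
\end{proof}

Let $L$ be the Lie algebra of derivations of $S_{0}$, and let $\ell = 4 p^{4}$
be its dimension. If $r$ is a monomial and $D \in L$, then $r^{2} = 0$, so
$1 + rD \in \Gamma$. For monomials $r, s$ and $D, E \in L$, multiplying out
gives
\begin{equation}
  \label{eq:rules}
  \begin{aligned}
    (1 + rD)(1 + rE) &= 1 + r(D + E),\\
    [1 + sD, 1 + rE] &= 1 + rs (DE - ED).
  \end{aligned}
\end{equation}
For $k \ge 1$, let $\Gamma_{k}$ be the subgroup generated by the elements
$1 + rD$, with $D \in L$ and $r$ a monomial of degree at least $k$.

\begin{lemma}
  \label{lem:closure}
  If a subgroup $M$ of $G$ contains $h$ and is normalised by $\Gamma_{k}$,
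  then it contains $\Gamma_{\ell k}$.
\end{lemma}

\begin{proof}
  Let $\partial = \partial / \partial x_{1}$. We have
  $\partial h (x_{4}) = \partial f \ne 0 = h \partial (x_{4})$. So
  $E = h \partial h^{-1} - \partial$ is a non-zero element of $L$. Define
  subspaces of $L$ by
  \begin{equation*}
    L_{1} = \F_{p} E,
    \qquad
    L_{j+1} = L_{j} + [L, L_{j}].
  \end{equation*}
  They increase strictly until they reach an ideal. By
  Theorem~\ref{thm:Jacobson}, $L_{\ell} = L$.

  We show by induction on $j$ that $1 + rD \in M$ whenever $D \in L_{j}$ and
  $r$ is a monomial of degree at least $jk$. For $j = 1$, this follows from
  \begin{equation*}
    1 + rE = [h, 1 + r \partial] \in M.
  \end{equation*}
  A monomial of degree at least $(j+1)k$ is a product $rs$ of monomials of
  degrees at least $jk$ and $k$ respectively, so~\eqref{eq:rules} gives the
  inductive step. The case $j = \ell$ is our assertion.
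\end{proof}

We have $\Gamma_{1} \le H^{[0]}$, and $H^{[i+1]}$ contains $h$ and is
normalised by $H^{[i]}$. Thus Lemma~\ref{lem:closure} yields
\begin{equation*}
  \Gamma_{\ell^{d}} \le H^{[d]}
  \qquad \text{for every $d \ge 0$.}
\end{equation*}
If $n \ge \ell^{d}$, then $\Gamma_{\ell^{d}} \ne 1$. As $\Gamma \cap H = 1$,
it follows that $H^{[d]} \ne H$. Together with Lemma~\ref{lem:abelian}, this
proves the first statement of the theorem for $n = \ell^{d}$, and the second
for $n = \infty$. \qed

\section{Examples}
\label{sec:examples}

\subsection{Examples for Theorem~\ref{thm:universal}}

\begin{example}
  Let $T$ be the symmetric group of degree three, and let $H$ have order two.
  Then $P$ is the Houghton group on six rays, and the finitely presented group
  $T \wr_{\Omega} P$ is the product of two copies of $H \wr_{\Omega} P$. The
  subgroup $H$ lies in an elementary abelian normal subgroup of each factor,
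  but it is self-normalising in $T$.
\end{example}

For a finite group $G = AB$, the Maier--Wielandt theorem implies that the
Fitting subgroups of $A$ and $B$ intersect inside the Fitting subgroup of $G$.
This consequence also fails for infinite groups.

\begin{example}
  Let $T$ be a finite non-abelian simple group, and let $H$ have prime order.
  Again $H$ lies in an abelian normal subgroup of each factor. However,
  $K = T^{(\Omega)}$ is a minimal normal subgroup of $G$ with trivial
  centraliser. Every non-trivial normal subgroup of $G$ thus contains $K$, and
  so is not even locally soluble.
\end{example}

\subsection{An example with soluble factors}

A variation on the proof of Theorem~\ref{thm:p} gives a counterexample to
Problem~9.64 in which both factors are soluble. The group is a congruence
subgroup of a general linear supergroup.

\begin{example}
  Let $\Lambda$ be the exterior algebra on infinitely many generators over a
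  field. Its even elements are central, and its odd elements anticommute and
  have square zero. Let $M$ be the ring of $3 \times 3$ matrices over
  $\Lambda$ whose $(i,j)$ entry has the parity of $i + j$, and has zero
  constant term. This ring is locally nilpotent, so $G = 1 + M$ is a locally
  nilpotent group. Write $e_{ij}(r)$ for the elementary matrices in $G$.

  Let $A$ consist of the matrices in $G$ whose $(1,3)$ and $(2,3)$ entries
  vanish, let $B$ consist of the upper triangular ones, and let
  \begin{equation*}
    H = \Set{ e_{12}(\xi) : \text{$\xi$ odd} }.
  \end{equation*}
  The diagonal entries of an element of $G$ are central units, and $A$
  contains the lower unitriangular matrices of $G$. So Gaussian elimination
  gives $G = AB$.

  The unitriangular matrices form a nilpotent normal subgroup of $B$ which
  contains $H$ and has abelian quotient. Hence $B$ is soluble, and $H$ is
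  subnormal in $B$.

  The elements $e_{31}(r)$ and $e_{32}(r)$ generate an abelian normal subgroup
  $V$ of $A$. The quotient $A / V$ is the direct product of an abelian group
  and the group $G_{2}$ of upper left $2 \times 2$ blocks. In $G_{2}$ we have,
  for odd $\xi$ and $\eta$,
  \begin{equation*}
    e_{21}(\eta) e_{12}(\xi)
    =
    \begin{pmatrix} 1 & \xi \\ \eta & 1 + \eta \xi \end{pmatrix}
    =
    (1 + \eta \xi) \, e_{12}(\xi) e_{21}(\eta).
  \end{equation*}
  Thus the elementary matrices generate a subgroup $Y$ of $G_{2}$ of class
  two. The diagonal matrices normalise $Y$, and generate $G_{2}$ together with
  it. Therefore $Y$ is normal in $G_{2}$, with abelian quotient. It follows
  that $A$ is soluble, and that $HV$ is subnormal in $A$. Now $HV$ is
  nilpotent, being unitriangular for the ordering $3, 1, 2$ of the indices. So
  $H$ is subnormal in $A$.

  Let $E_{k}$ be generated by all $e_{ij}(r) \in G$ where $r$ is a product of
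  at least $k$ distinct generators of $\Lambda$. Suppose that
  $E_{k} \le H^{[d]}$. Call a pair $(i,j)$ \emph{good} if $H^{[d+1]}$ contains
  $e_{ij}(r)$ for all sufficiently long products $r$ of the right parity. The
  pair $(1,2)$ is good. For $\Set{i, j, l} = \Set{1, 2, 3}$, the relations
  \begin{equation*}
    [e_{ij}(r), e_{jl}(s)] = e_{il}(rs),
    \qquad
    [e_{li}(s), e_{ij}(r)] = e_{lj}(sr)
  \end{equation*}
  show that if $(i,j)$ is good, then so are $(i,l)$ and $(l,j)$. Hence all six
  pairs are good, and $E_{k'} \le H^{[d+1]}$ for some $k'$. By induction every
  $H^{[d]}$ contains some $E_{k}$, so $H$ is not subnormal in $G$.
\end{example}

\section{Locally soluble products of periodic groups}
\label{sec:periodic}

In this section $p$ is a fixed prime, and \emph{residually $p$} means
residually a finite $p$-group. We will deduce Theorem~\ref{thm:periodic} from
the following result.

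\begin{theorem}
  \label{thm:embedding}
  Let $X$ be a residually $p$ group generated by two finite subgroups $A_{0}$
  and $B_{0}$. Then $X$ is a subgroup of a countable group $G = AB$ such that:
  \begin{enumerate}
  \item $A$ and $B$ are locally finite $p$-groups, containing $A_{0}$ and
    $B_{0}$ respectively;
  \item every finitely generated subgroup of $G$ embeds in
    $X \wr_{\Omega} Q$, for some finite $p$-group $Q$ acting on a finite set
    $\Omega$.
  \end{enumerate}
\end{theorem}

\subsection{A twisted embedding}

The main step is to enlarge two finite subgroups so that one given product,
taken in the wrong order, can be rewritten in the right order. We first record
a fact about double cosets.

\begin{lemma}
  \label{lem:double}
  Let $U, V \le X$, let $Q$ act on a finite set $\Omega$, and let
  $f, f' \in X^{\Omega}$. Suppose that there is $q \in Q$ with
  $f'(q \omega) \in U f(\omega) V$ for every $\omega \in \Omega$. Then
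  \begin{equation*}
    f' \in (U \wr_{\Omega} Q) \cdot f \cdot (V \wr_{\Omega} Q).
  \end{equation*}
\end{lemma}

\begin{proof}
  The hypothesis says that
  $f' \in U^{\Omega} \cdot q f q^{-1} \cdot V^{\Omega}$.
\end{proof}

\begin{proposition}
  \label{prop:step}
  Let $X$ be a residually $p$ group with finite subgroups $U$ and $V$, and let
  $a \in U$, $b \in V$. There are a finite $p$-group $Q$ acting on a finite
  set $\Omega$, an embedding $\iota \colon X \to X \wr_{\Omega} Q$, and finite
  $p$-subgroups $U', V'$ of $X \wr_{\Omega} Q$ such that
  \begin{equation*}
    \iota(U) \le U',
    \qquad
    \iota(V) \le V',
    \qquad
    \iota(ba) \in U' V'.
  \end{equation*}
\end{proposition}

\begin{proof}
  Finite subgroups of $X$ are $p$-groups. Put $g = ba$. If $g \in UV$, then we
  can take $Q = 1$ and $|\Omega| = 1$. So assume that $g \notin UV$. As $UV$
  is finite, there is a homomorphism $\psi$ from $X$ to a finite $p$-group $F$
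  such that
  \begin{equation}
    \label{eq:separate}
    \lexp{g}{\psi} \notin \lexp{U}{\psi} \cdot \lexp{V}{\psi}.
  \end{equation}

  Let $C = \lexp{U}{\psi} \cap \lexp{V}{\psi}$, let $\Sigma$ be the set of
  left cosets of $C$ in $F$, and let $o \in \Sigma$ be the coset $C$. Write
  $\Sigma_{U}$ and $\Sigma_{V}$ for the orbits of $o$ under $\lexp{U}{\psi}$
  and $\lexp{V}{\psi}$. They consist of the cosets contained in
  $\lexp{U}{\psi}$ and in $\lexp{V}{\psi}$ respectively. By the definition of
  $C$, and by~\eqref{eq:separate},
  \begin{equation}
    \label{eq:orbits}
    \Sigma_{U} \cap \Sigma_{V} = \Set{o},
    \qquad
    \Sigma_{U} \cap (\lexp{g}{\psi}) \Sigma_{V} = \emptyset.
  \end{equation}

  Let $\Omega$ be the disjoint union of $p$ copies of $\Sigma$. The finite
  $p$-group $Q = F \wr C_{p}$, where $C_{p}$ is cyclic of order $p$, acts
  transitively on $\Omega$. We identify $\Sigma$ with the first copy, and $F$
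  with the corresponding direct factor of the base group of $Q$. Choose a
  point $z \in \Omega \setminus \Sigma$. Since $F$ fixes $z$, it centralises
  the coordinate subgroup of $X \wr_{\Omega} Q$ at $z$. As
  in~\eqref{eq:Childs}, we can then twist by $\psi$, and obtain an injective
  homomorphism
  \begin{align*}
    \iota \colon X &\to X \wr_{\Omega} Q\\
    x &\mapsto x_{z} \cdot \lexp{x}{\psi}.
  \end{align*}

  Define $u, v \in X^{\Omega}$ by
  \begin{equation*}
    u(\omega) =
    \begin{cases}
      b^{-1} & \text{if $\omega \in \Sigma_{U}$,}\\
      1 & \text{otherwise,}
    \end{cases}
    \qquad
    v(\omega) =
    \begin{cases}
      a & \text{if $\omega \in \Sigma_{V}$,}\\
      1 & \text{otherwise.}
    \end{cases}
  \end{equation*}
  The function $u$ is invariant under $\lexp{U}{\psi}$, and $u(z) = 1$. Hence
  $u$ centralises $\iota(U)$. In the same way $v$ centralises $\iota(V)$.
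  Therefore the finite $p$-groups
  \begin{equation*}
    U' = u (U \wr_{\Omega} Q) u^{-1},
    \qquad
    V' = v (V \wr_{\Omega} Q) v^{-1}
  \end{equation*}
  contain $\iota(U)$ and $\iota(V)$ respectively.

  It remains to show that $\iota(g) \in U' V'$, that is,
  \begin{equation}
    \label{eq:goal}
    u^{-1} \iota(g) v
    \in
    (U \wr_{\Omega} Q) \cdot u^{-1} v \cdot (V \wr_{\Omega} Q).
  \end{equation}
  Put $y = \lexp{g}{\psi} \in Q$, and consider the functions
  \begin{equation*}
    f = u^{-1} v,
    \qquad
    f' = u^{-1} \cdot g_{z} \cdot \lexp{v}{y},
  \end{equation*}
  so that $u^{-1} \iota(g) v = f' y$. By the first equality
  in~\eqref{eq:orbits}, we have $f(o) = ba = g$, and the values of $f$ at all
  other points lie in $\Set{1, a, b}$. By the second, we have $f'(z) = g$, and
  the values of $f'$ at all other points lie in $\Set{1, a, b}$.

  The elements $1, a, b$ belong to the same double coset $UV$. So any
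  $q \in Q$ with $q o = z$ satisfies the hypothesis of
  Lemma~\ref{lem:double}. As $y \in V \wr_{\Omega} Q$, this
  proves~\eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:embedding}}

Let $\mathcal{W}$ be the class of groups isomorphic to some
$X \wr_{\Omega} Q$, where $Q$ is a finite $p$-group and $\Omega$ is finite.
These groups are countable. They are residually $p$, as one sees from the
quotients $(X / M) \wr_{\Omega} Q$, with $M$ normal of $p$-power index in $X$.
Moreover,
\begin{equation*}
  (X \wr_{\Omega} Q) \wr_{\Omega'} Q'
  \cong
  X \wr_{\Omega \times \Omega'} (Q \wr_{\Omega'} Q').
\end{equation*}
Thus Proposition~\ref{prop:step} applies to every group in $\mathcal{W}$, and
embeds it in another group in $\mathcal{W}$.

Start with $X_{0} = X$, and suppose that we have constructed
$X_{n} \in \mathcal{W}$ with finite $p$-subgroups $A_{n}$ and $B_{n}$. Apply
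Proposition~\ref{prop:step} successively to the finitely many pairs
$(a, b) \in A_{n} \times B_{n}$, each time using the group and the two
subgroups produced by the previous application. Identifying each group with
its image, we obtain $X_{n+1} \in \mathcal{W}$ containing $X_{n}$, with finite
$p$-subgroups $A_{n+1} \ge A_{n}$ and $B_{n+1} \ge B_{n}$ such that
\begin{equation*}
  B_{n} A_{n} \subseteq A_{n+1} B_{n+1}.
\end{equation*}

In the union of the $X_{n}$, set
\begin{equation*}
  A = \bigcup_{n} A_{n},
  \qquad
  B = \bigcup_{n} B_{n}.
\end{equation*}
These are locally finite $p$-groups, and $BA \subseteq AB$. Hence $G = AB$ is
a subgroup. It contains $\Span{A_{0}, B_{0}} = X$, and each of its finitely
generated subgroups lies in some $X_{n}$. \qed

\subsection{Proof of Theorem~\ref{thm:periodic}}

In $\Z \wr C_{p}$, let $c$ generate $C_{p}$, and let $y$ generate one of the
coordinate subgroups. Set
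\begin{equation*}
  A_{0} = \Span{c},
  \qquad
  B_{0} = \Span{y c y^{-1}},
  \qquad
  X = \Span{A_{0}, B_{0}}.
\end{equation*}
For $p = 2$ this is the infinite dihedral group. In general, $X$ contains
$[y, c]$, which is a non-trivial element of the base group, and so has
infinite order.

The intersection $M$ of $X$ with the base group is a free abelian normal
subgroup of finite rank and index $p$. The subgroups $M^{p^{i}}$ are normal of
$p$-power index in $X$, and they intersect trivially. So $X$ is residually
$p$, and Theorem~\ref{thm:embedding} provides a group $G = AB$ containing it.

Each group $X \wr_{\Omega} Q$ occurring in that theorem is an extension of the
free abelian group $M^{\Omega}$, of finite rank, by a finite $p$-group. This
property passes to subgroups, so $G$ has all the required properties. \qed

\begin{remark}
  In the language of the Introduction, the maps $h \mapsto a h b^{-1}$, with
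  $a \in A$ and $b \in B$, form a transitive, locally finite $p$-subgroup of
  the holomorph of the non-periodic, locally polycyclic group $G$. The
  factorisation we have built is not claimed to be exact, and we do not know
  whether such a subgroup can be regular.
\end{remark}

\end{document}
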